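\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.07in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ap}[2]{[#1]_{#2}}

\title{A Short Proof that Pinwheel Scheduling is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
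In Pinwheel Scheduling we are given deadlines \(d_1,\ldots,d_N\) and must run one job per time slot, forever, so that consecutive runs of job \(i\) are at most \(d_i\) slots apart. Fotakis, Kanellopoulos, Mitropoulos, Pagourtzis, Papadimitriou, Pergaminelis, and Tolias recently proved that the problem is \(\PSPACE\)-complete for an explicit list of binary deadlines. Their proof passes through two auxiliary scheduling models and builds gadgets that enforce an arbitrary periodic calendar.

We give a short proof of the same theorem, including its refinement to densities arbitrarily close to one. We reduce from 3-SAT Reconfiguration, whose constraints may be checked in any order, so no calendar is needed. All the structure that we require of a schedule comes from one counting argument and one argument modulo \(3\).
\end{abstract}

\section{Introduction}\label{sec:intro}

One machine has to serve \(N\) recurring jobs, each of which takes one time slot. Job \(i\) comes with a deadline \(d_i\) and must be served at least once in any \(d_i\) consecutive slots. Pinwheel Scheduling asks whether the machine can keep this up forever.

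Job \(i\) needs at least a \(1/d_i\) share of the slots, so an instance is infeasible if its \emph{density} \(\rho=\sum_i1/d_i\) exceeds \(1\). By a theorem of Kawamura, it is feasible if \(\rho\le5/6\) \citep{kawamura}. The hard instances lie between these two bounds.

\paragraph{Complexity status.}
Holte, Mok, Rosier, Tulchinsky, and Varvel placed the problem in \(\PSPACE\) when they defined it in 1989 \citep{holte}. For explicitly listed jobs, lower bounds came much later. After conditional results by Jacobs and Longo \citep{jacobs} and by Kobayashi and Lin \citep{kl}, Kleinberg and Mishra proved \(\NP\)-hardness \citep{km}. Kobayashi, Lin, and Swernofsky extended it to unary deadlines \citep{kls}. In November 2026, Fotakis et al.\ determined the exact complexity for binary deadlines \citep{fotakis}. We know of no other proof of their theorem.

\paragraph{Our result.}
We give a new and much shorter proof of the two main statements of \citep{fotakis}.

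\begin{theorem}\label{thm:main}
Deciding whether an explicit list of unit-time jobs with binary deadlines has a pinwheel schedule on one machine is \(\PSPACE\)-complete under polynomial-time many-one reductions.
\end{theorem}

\begin{theorem}\label{thm:near}
Let \(\epsilon>0\) be a fixed rational. Theorem~\ref{thm:main} still holds when the input is restricted to densities \(1-\epsilon<\rho<1\).
\end{theorem}

Besides elementary number theory, we use two published results: the upper bound of Holte et al.\ (Proposition~\ref{prop:space}) and the \(\PSPACE\)-completeness of 3-SAT Reconfiguration (Theorem~\ref{thm:source}). No lemma of \citep{fotakis} is used. As in that paper, some deadlines are exponentially large, so we do not settle the unary case. We have not tried to keep down the degree of the polynomial that bounds the number of jobs.

\subsection{A note on slack}

We write every deadline as \(d_i=P_i+\delta_i\), with a \emph{period} \(P_i\) and a \emph{slack} \(\delta_i\le3\), where \(\sum_i1/P_i=1\). Group the slots into \emph{days} of \(30\) \emph{hours}. Suppose that a job of period \(30b\) runs on every \(b\)-th day. Its deadline then says that its hour may fall freely from one visit to the next, but may rise by at most \(\delta_i\). In particular, a job of slack \(1\) cannot rise past an hour that is always taken, so the side on which it runs can store a bit. This use of slack as memory is due to Fotakis et al.\ \citep{fotakis}, and we keep their vocabulary of days, hours, and rigid and moving jobs. We differ in what the memory computes and in how the deadlines enforce it.

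\subsection{Technical overview}

The proof in \citep{fotakis} starts from Periodic 3-SAT \citep{orlin} and simulates reads and writes in a prescribed order. Most of its length goes into enforcing that order and the layout of the hours, by means of reservation trees, five-cycle tests, a timer, paired slots, and clean windows. An averaging argument then recovers exact days on a long interval. We need none of these.

\paragraph{Step 1: from formulas to selections (Section~\ref{sec:graph}).}
The textbook graph of a 3-CNF formula has one triangle per clause. A \emph{selection} is an independent set with a vertex in each triangle. Moving between satisfying assignments amounts to changing a selection one triangle at a time. We add one vertex, the \emph{anchor}, whose neighbours mark the two ends of the desired path.

\paragraph{Step 2: from selections to deadlines (Section~\ref{sec:pinwheel}).}
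Jobs without slack leave three open hours per day. Some of these jobs form a \emph{wall}, which fills a residue class modulo \(3\) except for very rare \emph{doors}. Hence the open hours cannot be consecutive, and up to symmetry one \emph{high} hour is separated from two \emph{low} hours (Figure~\ref{fig:day}).

Each vertex other than the anchor becomes a job of slack \(1\), and it counts as selected when it runs at the high hour. Adjacent vertices have coprime periods, measured in days, so the vertices of every clique regularly run on the same day, whatever their phases are. On such a day at most one end of an edge is high, and exactly one vertex of a triangle is high. A job can go from low to high only through a door, and a door admits one job. Thus the selection changes one step at a time. The anchor is a job with a huge period that forces the selection to visit both ends of the path.

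\begin{figure}[t]
\centering
\begin{tikzpicture}[x=2.1cm,y=1cm,every node/.style={font=\footnotesize}]
  \foreach \h/\txt/\tone in {0/wall/20,1/low/0,2/low/0,3/{wall or door}/20,4/high/0,5/guard/8}{
    \node[draw,fill=black!\tone,minimum width=2.1cm,minimum height=.8cm] at (\h,0) {\txt};
    \node at (\h,-.7) {hour \h};
  }
  \draw[->] (1.1,.45) to[bend left=35] (1.9,.45);
  \draw[->] (2.1,.45) to[bend left=35] (2.9,.45);
  \draw[->] (3.1,.45) to[bend left=35] (3.9,.45);
\end{tikzpicture}
\caption{The start of a day in the intended schedule. A vertex job rises by at most one hour per visit, so it needs a door in order to reach the high hour.}\label{fig:day}
\end{figure}

\subsection{Related work}

\paragraph{Exact periods and density one.}
At density one, counting shows that every gap of a periodic schedule equals its deadline \citep{holte}. Lemma~\ref{lem:exact} extends this argument to instances in which a sparse set of jobs has slack. Encoding a graph by one prime per non-edge follows the reduction of Bar-Noy, Bhatia, Naor, and Schieber from graph colouring to scheduling with exact periods \citep{barnoy}. A related encoding appears in \citep{kls}. Padding to density one with polynomially many jobs is the strategy of Kleinberg and Mishra \citep{km}, although our padding is different. Geometric chains of periods, such as our wall, and the refinement of a residue class one prime at a time both appear in \citep{fotakis}.

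\paragraph{Reconfiguration.}
Our source problem is due to Gopalan, Kolaitis, Maneva, and Papadimitriou \citep{gopalan}. The graph of Section~\ref{sec:graph} is essentially that of Karp \citep{karp}. Similar graphs were used to prove hardness of independent set reconfiguration by Hearn and Demaine \citep{hearn} and by Ito et al.\ \citep{ito}. That section adds only the anchor and the clauses that support it.

\subsection{Organization}

Section~\ref{sec:prelim} defines the three problems involved. Sections~\ref{sec:graph} and~\ref{sec:pinwheel} carry out the two steps, and Section~\ref{sec:main} derives Theorems~\ref{thm:main} and~\ref{thm:near}.

\section{Preliminaries}\label{sec:prelim}

The set \(\ap am=a+m\Z\) is a \emph{class} with \emph{modulus} \(m\). The interval \([s,s')\) consists of the integers \(s,\ldots,s'-1\).

\begin{fact}[Chinese remainder theorem]\label{fact:crt}
The classes \(\ap am\) and \(\ap{a'}{m'}\) intersect exactly when \(a\equiv a'\pmod{\gcd(m,m')}\). Their intersection is then a class modulo \(\operatorname{lcm}(m,m')\), and it can be computed in polynomial time.
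\end{fact}

\subsection{Pinwheel Scheduling}

A \emph{schedule} assigns at most one job to each \emph{slot} \(s\in\Z\). The slots of a job are its \emph{visits}, and the distance from one visit to the next is a \emph{gap}. The schedule is \emph{feasible} if, for every \(i\), any \(d_i\) consecutive slots contain a visit of job \(i\).

\begin{proposition}[\citealp{holte}]\label{prop:space}
Feasibility can be decided in polynomial space. If a feasible schedule exists, then a periodic one exists.
\end{proposition}

Both claims hold because feasible schedules are the infinite walks in a finite graph, whose vertices record the time since the last visit of each job. For the same reason, it does not matter whether time is infinite in one direction or in both.

\subsection{3-SAT Reconfiguration}

A \emph{solution} of a formula is a satisfying assignment. Two solutions are \emph{connected} if one can be turned into the other by flipping one variable at a time, with every intermediate assignment a solution.

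\begin{theorem}[\citealp{gopalan}]\label{thm:source}
Given a CNF formula \(F\) with at most three literals per clause and two solutions \(\alpha,\beta\) of \(F\), it is \(\PSPACE\)-complete to decide whether \(\alpha\) and \(\beta\) are connected.
\end{theorem}

After deleting repeated literals and tautological clauses, we may assume that no clause of \(F\) mentions a variable twice.

\subsection{Selection Reconfiguration}

\begin{definition}\label{def:selection}
An instance is a graph \(G\), given with a proper colouring by at most seven colours and with a vertex \(r\) called the \emph{anchor}. A \emph{selection} is an independent set of \(G-r\) that meets every triangle of \(G-r\). The instance is promised to have the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every vertex of \(G-r\) lies in exactly one triangle of \(G-r\).
\item The neighbours of \(r\) induce two disjoint edges \(E_\alpha,E_\beta\) and an isolated vertex \(v_0\).
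\item Every selection contains \(v_0\).
\end{enumerate}
Two selections are \emph{adjacent} if they differ in just one triangle of \(G-r\). The instance is \emph{solvable} if a path of adjacent selections joins a selection that meets \(E_\alpha\) to a selection that meets \(E_\beta\).
\end{definition}

By (i) and (ii), a clique of \(G\) has at most three vertices, and the only triangles through \(r\) are \(E_\alpha\cup\{r\}\) and \(E_\beta\cup\{r\}\).

\section{From 3-SAT Reconfiguration to Selection Reconfiguration}\label{sec:graph}

\begin{theorem}\label{thm:graph}
From \((F,\alpha,\beta)\) one can compute in polynomial time an instance of Selection Reconfiguration that is solvable if and only if \(\alpha\) and \(\beta\) are connected.
\end{theorem}

\subsection{Construction}

\paragraph{The formula.}
Take new variables \(x_\alpha,x_\beta,z,z',z''\). Add to \(F\) the clause \((\neg x_\alpha\vee\ell)\) for every literal \(\ell\) that is true under \(\alpha\), and the clause \((\neg x_\beta\vee\ell)\) for every literal \(\ell\) that is true under \(\beta\). Add also \((\neg z')\), \((\neg z'')\), and
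\[
C_\alpha=(x_\alpha\vee z'\vee z),\qquad C_\beta=(x_\beta\vee z'\vee z),\qquad C_0=(z''\vee z'\vee z).
\]
While some clause \(C\) has fewer than three literals, replace it by \((C\vee y)\) and \((C\vee\neg y)\) for a new variable \(y\). Call the result \(F'\). Every solution of \(F'\) has \(z'=z''=0\) and restricts to a solution of \(F\). This restriction is \(\alpha\) if \(x_\alpha=1\), and it is \(\beta\) if \(x_\beta=1\).

\paragraph{The graph.}
Create a vertex for each occurrence of a literal in \(F'\). Join two occurrences if they lie in the same clause or are complementary. Let \(E_\alpha\) and \(E_\beta\) consist of the first two vertices of \(C_\alpha\) and of \(C_\beta\), and let \(v_0\) be the occurrence of \(z\) in \(C_0\). Join a new vertex \(r\) to these five vertices. Colour each occurrence by its sign and its position in its clause, and give \(r\) a seventh colour. This colouring is proper.

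We check Definition~\ref{def:selection}. A triangle of \(G-r\) that is not a clause would need three pairwise complementary literals, or two literals of one clause that are complementary to the same literal. Neither exists, so (i) holds. The five neighbours of \(r\) are positive literals, which gives (ii). For a selection \(S\), let \(Q(S)\) be the set of assignments that make all literals of \(S\) true. It is a nonempty subcube, and it consists of solutions of \(F'\). Hence \(S\) contains neither the literal \(z'\) nor the literal \(z''\), which gives (iii).

\subsection{Completeness and soundness}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Suppose that a path of solutions of \(F\) joins \(\alpha\) to \(\beta\). Extend each of them to \(F'\) by setting \(z=1\) and all other new variables to \(0\). Add one flip at each end, so that the path starts with \(x_\alpha=1\) and ends with \(x_\beta=1\). In every clause, select a literal that is true at the start, taking \(x_\alpha\) in \(C_\alpha\). Now follow the path. If a flip is about to falsify the selected literal of a clause, then another literal of that clause is true after the flip. It is on a different variable, so it is already true, and we select it instead. We do this one clause at a time. At the end we select \(x_\beta\) in \(C_\beta\). At every moment the selected literals are true under a common assignment, so they form a selection. Hence the instance is solvable.

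Conversely, take a path of selections from one that meets \(E_\alpha\) to one that meets \(E_\beta\). Since \(z'\) is never selected, the first contains \(x_\alpha\) and the last contains \(x_\beta\). If \(S\) and \(S'\) are adjacent, the two literals in which they differ share a clause and so are on different variables. Thus \(S\cup S'\) has no complementary pair, and \(Q(S)\) intersects \(Q(S')\). Subcubes are connected, so a solution of \(F'\) with \(x_\alpha=1\) is connected to one with \(x_\beta=1\). Dropping the new variables connects \(\alpha\) to \(\beta\).
\end{proof}

\section{From Selection Reconfiguration to Pinwheel Scheduling}\label{sec:pinwheel}

\begin{theorem}\label{thm:pinwheel}
From an instance \(G\) of Selection Reconfiguration one can compute in polynomial time an explicit list of binary deadlines that is feasible if and only if \(G\) is solvable.
\end{theorem}

\subsection{Construction}\label{sec:construction}

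For \(t\in\Z\) and \(0\le h<30\), we call slot \(30t+h\) \emph{hour} \(h\) of \emph{day} \(t\).

\paragraph{Primes.}
Number the vertices of \(G\) as \(1,\ldots,n\). Let \(\mathcal I\) be the family of all colour classes and all pairs of non-adjacent vertices. Give each \(I\in\mathcal I\) its own prime \(p_I\), using the smallest primes above \(100n\), and let \(L\) be the product of these primes. Let \(k\) be the least integer with \(2^k\ge30L\), and let \(K\) be the least power of \(3\) above \(2^{n+k+1}L\). Put
\[
b_v=\prod_{I\ni v}p_I\quad(v\ne r),\qquad\qquad b_r=K\prod_{I\ni r}p_I .
\]
There are \(O(n^2)\) primes, each of value \(O(n^2\log n)\). So \(k\) is polynomial in \(n\), and all these numbers can be computed in polynomial time.

Every \(b_v\) is odd, and \(b_v\) divides \(L\) for \(v\ne r\). If \(u\) and \(v\) are adjacent, then no member of \(\mathcal I\) contains both, so \(b_u\) and \(b_v\) are coprime. If they are distinct and non-adjacent, then \(b_u\) and \(b_v\) share a prime larger than \(n\), so \(\ap u{b_u}\) and \(\ap v{b_v}\) are disjoint.

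\begin{lemma}\label{lem:cells}
One can compute in polynomial time a partition of \(\Z\) into classes, called \emph{cells}, such that every \(\ap v{b_v}\) is a union of cells.
\end{lemma}
\begin{proof}
Fix a colour class \(I\) and start from the partition of \(\Z\) into classes modulo \(p_I\). The vertices \(v\in I\) lie in different parts. For each of them, write \(b_v=p_Iq_1q_2\cdots\) as a product of primes. Split \(\ap v{p_I}\) into its \(q_1\) classes modulo \(p_Iq_1\), then split \(\ap v{p_Iq_1}\) into its \(q_2\) classes modulo \(p_Iq_1q_2\), and continue until \(\ap v{b_v}\) is a part. Each \(b_v\) has polynomially many prime factors, all of polynomial value, so the resulting partition has polynomial size.

There are at most seven such partitions, one per colour. The cells are the nonempty intersections of one part from each. There are polynomially many, and they are classes by Fact~\ref{fact:crt}.
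\end{proof}

The \emph{load} of a cell is the number of vertices \(v\) for which \(\ap v{b_v}\) contains it. These vertices form a clique, so the load is at most \(3\).

\paragraph{Jobs.}
Each job \(i\) has a period \(P_i\), a slack \(\delta_i\), and the deadline \(d_i=P_i+\delta_i\), as follows.
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
Family & Number & Period & Slack \\
\midrule
Wall jobs & one for each \(j=1,\ldots,k\) & \(3\cdot2^j\) & \(0\) \\
Door jobs & five & \(15\cdot2^k\) & \(1\) \\
Guards & seven & \(15\) & \(0\) \\
 & three & \(30\) & \(0\) \\
Vertex jobs & one for each vertex \(v\) & \(30b_v\) & \(0\) if \(v=r\), else \(1\) \\
Fillers & \(3-c\) for each cell of load \(c\) and modulus \(m\) & \(30m\) & \(0\) if \(c=0\), else \(3\) \\
\bottomrule
\end{tabular}
\end{center}
This is the whole instance, and it can be listed in polynomial time. We identify each vertex with its job. A job is \emph{rigid} if its slack is \(0\), and \emph{moving} otherwise. The period of every moving job is a multiple of \(30\).

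The sum of \(1/P_i\) is \(1/3\) over the wall and door jobs and \(17/30\) over the guards. It is \(3/30\) over the vertex jobs and fillers, because a cell of modulus \(m\) contributes \(3/(30m)\). Among the moving jobs, the door jobs contribute \(1/(3\cdot2^k)\le1/(90L)<1/9000\). The others belong to cells of positive load, so they contribute at most \(\frac3{30}\sum_v1/b_v<1/1000\). Therefore
\begin{equation}\label{eq:density}
\sum_i\frac1{P_i}=1\qquad\text{and}\qquad\mu:=\sum_{i\text{ moving}}\frac1{P_i}<\frac1{900}.
\end{equation}

\subsection{Completeness}

\begin{lemma}\label{lem:complete}
If \(G\) is solvable, then the jobs have a feasible schedule.
\end{lemma}
\begin{proof}
\emph{Wall, doors, and guards.} Give the wall job of period \(3\cdot2^j\) the slots \(\ap{3+3\cdot2^{j-1}}{3\cdot2^j}\). These classes partition the multiples of \(3\) outside \(\ap3{3\cdot2^k}\), and the five door jobs take the slots of that class in rotation. In particular, hour \(3\) of day \(t\) holds a door job whenever \(2^k\mid t\). Give the guards the residues \(5,7,8,10,11,13,14\) modulo \(15\) and \(16,17,19\) modulo \(30\). Hours \(1\), \(2\), and \(4\) remain open on every day.

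Say that vertex \(v\) is \emph{due} on the days of \(\ap v{b_v}\), and that a filler is due on the days of its cell. Exactly three jobs are due on each day, and the vertices among them form a clique.

\emph{The current selection.} Let \(S_\alpha\) and \(S_\beta\) be selections that meet \(E_\alpha\) and \(E_\beta\), respectively, and are joined by a path. A shortest such path has fewer than \(2^n\) steps. We assign a \emph{current} selection to every day. On a day when \(r\) is due, it is \(S_\alpha\) if both ends of \(E_\alpha\) are due, and \(S_\beta\) otherwise.

At least \(K-1\ge2^n\cdot2^{k+1}L\) days lie between two consecutive days on which \(r\) is due. If these two days have the same selection, keep it in between. Otherwise, follow the path from one to the other, reserving a separate \emph{block} of \(2^{k+1}L\) consecutive days for each step \(S\to S'\). The vertex \(u\in S'\setminus S\) is the \emph{climber} of the block. Since \(b_u\) is odd and at most \(L\), the second half of the block contains a day \(t\) with \(2^k\mid t\) on which \(u\) is due. Choose one such day as the \emph{switch day}. The selection \(S\) stays current up to and including that day, and then \(S'\) takes over.

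\emph{Placement.} On each day, a due vertex that belongs to the current selection takes hour \(4\). There is at most one, because selections are independent. The current selection meets any triangle whose three vertices are due, so at most two due vertices lie outside it. They take hours among \(1\) and \(2\), with hour \(1\) going to \(r\) and hour \(2\) to the climber of the present block whenever these are among them. The due fillers take the remaining open hours in a fixed order. Finally, on a switch day, the climber trades places with the door job at hour \(3\).

\emph{Deadlines.} Rigid jobs have all gaps equal to their periods. A door job is displaced by at most one slot, always to an earlier one, so its gaps are at most \(P_i+1\). For every other job, a gap equals the period plus the rise in hour. A filler rises by at most \(3\). A vertex is at hour \(3\) only on a switch day on which it is the climber, and its previous visit, which lies in the same block, is at hour \(2\). A vertex enters the current selection only right after such a day, so each visit at hour \(4\) follows a visit at hour \(3\) or \(4\). Hence a vertex rises by at most \(1\), and all deadlines are met.
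\end{proof}

\subsection{The structure of a feasible schedule}

Now suppose that the jobs have a feasible schedule. By Proposition~\ref{prop:space}, we may fix a periodic one. The next lemma shows that slack does not let any job run less often than once per period. The reason is that a moving job can gain time only when a job of small period runs early, and this costs more slots than it saves.

\begin{lemma}\label{lem:exact}
Every gap of a rigid job equals its period. After a shift of time, every vertex \(v\) has one visit on each day of some class modulo \(b_v\), and no other visits.
\end{lemma}
\begin{proof}
Call the ten guards and the wall job of period \(6\) \emph{small}. Call a slot \(s\) a \emph{cut} if the slots \(s-3,s-2,s-1\) all hold small jobs. Any \(30\) consecutive slots contain at least \(7\cdot2+3+5=22\) visits of small jobs. The at most eight other slots divide these visits into at most nine runs, so some run has length at least three. Hence every slot is followed by a cut at distance at most \(30\). Moreover, a moving job \(i\) has deadline at most \(P_i+3\), so
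\begin{equation}\label{eq:cut}
\text{for every cut \(s\), job \(i\) has a visit in \([s,s+P_i)\).}
\end{equation}

Let \(f_i\) be the average number of visits of job \(i\) per slot. A gap of a rigid job is \emph{short} if it is less than the period. Let \(a_i\) be the average number of short gaps of a rigid job \(i\) per slot, and let \(a\) be the sum of \(a_i\) over the small jobs. The gaps of a job add up to the elapsed time, so
\begin{equation}\label{eq:rigid}
f_iP_i\ge1+a_i\qquad\text{for every rigid job \(i\).}
\end{equation}

Next, fix a moving job \(i\). Start at any cut \(s_0\), and let \(s_{j+1}\) be the first cut at or after \(s_j+P_i\). Then \(s_{j+1}-s_j\le P_i+30\). Suppose that no short gap of a small job starts in \([s_j-3,s_{j+1}-3)\). The periods of the small jobs divide \(P_i\) and exceed \(3\), so the three jobs just before \(s_j\) all recur exactly \(P_i\) slots later, and \(s_{j+1}-s_j=P_i\). It follows that
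\[
s_m-s_0\le mP_i+30A_m,
\]
where \(A_m\) counts the short gaps of small jobs that start in \([s_0-3,s_m-3)\). By \eqref{eq:cut}, job \(i\) has at least \(m\) visits in \([s_0,s_m)\). Dividing by \(s_m-s_0\) and letting \(m\) grow gives
\begin{equation}\label{eq:moving}
f_iP_i\ge1-30a\qquad\text{for every moving job \(i\).}
\end{equation}

Small jobs have periods at most \(30\), so \eqref{eq:density}, \eqref{eq:rigid}, and \eqref{eq:moving} yield
\[
1\ \ge\ \sum_if_i\ \ge\ 1+\frac a{30}-30a\mu .
\]
Since \(\mu<1/900\), we get \(a=0\). Then \(f_i\ge1/P_i\) for every job, and equality holds throughout because \(\sum_i1/P_i=1\). By \eqref{eq:rigid}, no rigid job has a short gap. This proves the first claim, and also the second for \(v=r\).

The set of cuts now has period \(30\). Shift time so that every day starts with a cut. By \eqref{eq:cut}, a vertex \(v\ne r\) has at least one visit in any \(b_v\) consecutive days. The average number of such visits is \(30b_vf_v=1\) and the schedule is periodic, so there is always exactly one. Hence consecutive visits of \(v\) are exactly \(b_v\) days apart.
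\end{proof}

\begin{lemma}\label{lem:wall}
There are hours \(h_1<h_2<h_3\) with \(h_3-h_1\ge3\), and a class of slots modulo \(3\cdot2^k\), called \emph{doors}, such that every visit of a vertex is at one of these hours or at a door.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exact}, the wall jobs and guards occupy disjoint classes of slots, each contained in one class modulo \(3\). Since \(\gcd(15,3\cdot2^j)=3\), Fact~\ref{fact:crt} shows that a wall job cannot share its class modulo \(3\) with a guard of period \(15\). A class modulo \(3\) has room for only five of the seven guards of period \(15\). So these guards use two of the three classes, and all wall jobs lie in the third, which we call \(W\).

Of the \(2^k\) classes modulo \(3\cdot2^k\) inside \(W\), the wall jobs cover \(2^{k-1}+\cdots+1=2^k-1\). The remaining class is the set of doors. Doors are more than \(30\) slots apart, so no guard lies in \(W\). Thus the guards fill \(17\) of the \(20\) hours outside \(W\), the same ones on every day. The other three hours are not consecutive, because \(W\) contains one of any three consecutive slots.
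\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem:sound}
If the jobs have a feasible schedule, then \(G\) is solvable.
\end{lemma}
\begin{proof}
Take a schedule as in Lemmas~\ref{lem:exact} and~\ref{lem:wall}. The reflection \(s\mapsto-1-s\) preserves feasibility and the conclusions of both lemmas, and it reverses the order of the hours. So we may assume that \(h_3-h_2\ge2\). Call a visit \emph{high} if it is at hour \(h_3\), and \emph{low} if it is at hour \(h_1\) or \(h_2\). Consecutive visits of a vertex \(v\) are \(b_v\) days and at most \(30b_v+1\) slots apart, so its hour rises by at most one. Therefore
\begin{equation}\label{eq:low}
\text{after a low visit, a vertex stays low until it occupies a door.}
\end{equation}

An \emph{epoch} is the interval strictly between two consecutive doors. It has \(3\cdot2^k-1\ge90L-1\) slots, so it contains at least \(2L\) whole days. Call the first \(L\) of its whole days \emph{early} and the others \emph{late}. On these days every visit of a vertex is high or low.

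The numbers \(b_v\) of a clique are pairwise coprime. By Fact~\ref{fact:crt}, its vertices therefore \emph{meet}, that is, run on the same day, on a class of days whose modulus is the product of these numbers. For a clique of \(G-r\), the modulus divides \(L\), so the clique meets on an early day and on a late day of \emph{every} epoch. For a clique through \(r\), the modulus is odd, so the clique meets in every class of days modulo \(2^k\). A shift by \(2^k\) days maps doors to doors, and hence preserves being early or late. So this clique meets on an early day of \emph{some} epoch and on a late day of \emph{some} epoch.

Number the epochs in order. Let \(S_j\) be the set of vertices other than \(r\) that are high on some late day of epoch \(j\).

\emph{Each \(S_j\) is a selection.} The ends of an edge of \(G-r\) meet on an early day of epoch \(j\). One of them is low on that day, and by \eqref{eq:low} it is not in \(S_j\). The vertices of a triangle of \(G-r\) meet on a late day of epoch \(j\). They fill all three hours, so one of them is in \(S_j\).

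\emph{The selections \(S_j\) and \(S_{j+1}\) are equal or adjacent.} A vertex \(v\ne r\) outside \(S_j\) has a low visit on a late day of epoch \(j\). By \eqref{eq:low}, it can belong to \(S_{j+1}\) only if it occupies the door between the two epochs. That door holds at most one job, so \(|S_{j+1}\setminus S_j|\le1\).

\emph{The anchor is never high.} The vertices \(r\) and \(v_0\) meet on an early day of some epoch \(j\). We have \(v_0\in S_j\) by Definition~\ref{def:selection}(iii), so \eqref{eq:low} shows that \(v_0\) is high on that day. Hence \(r\) is low on that day. Being rigid, \(r\) always runs at the same hour.

Finally, the triangle \(E_\alpha\cup\{r\}\) meets on a late day of some epoch \(j\). One of its vertices is high on that day, and it is not \(r\). So \(S_j\) intersects \(E_\alpha\). In the same way, some \(S_{j'}\) intersects \(E_\beta\). The selections of the epochs from \(j\) to \(j'\) give the required path.
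\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinwheel}]
Section~\ref{sec:construction} computes the list of deadlines in polynomial time, and Lemmas~\ref{lem:complete} and~\ref{lem:sound} give the two directions of the equivalence.
\end{proof}

\section{The main theorem and its consequences}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:space} gives the upper bound. Theorems~\ref{thm:graph} and~\ref{thm:pinwheel} compose to a polynomial-time many-one reduction from 3-SAT Reconfiguration, which is \(\PSPACE\)-hard by Theorem~\ref{thm:source}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
The density can be computed exactly in polynomial time, so the restricted problem is in \(\PSPACE\). For hardness, fix an integer \(R\ge\max(100,1/\epsilon)\), and use primes above \(Rn\) in place of \(100n\). The estimate before \eqref{eq:density} becomes \(\mu<1/(90R)+1/(10R)=1/(9R)\), and the rest of the proof is unchanged. Since there are moving jobs,
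\[
0\ <\ 1-\rho\ =\sum_{i\text{ moving}}\Bigl(\frac1{P_i}-\frac1{P_i+\delta_i}\Bigr)\ <\ \mu\ <\ \epsilon .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{barnoy}
A.~Bar-Noy, R.~Bhatia, J.~Naor, and B.~Schieber.
Minimizing service and operation costs of periodic scheduling.
\emph{Mathematics of Operations Research}, 27(3):518--544, 2002.

\bibitem{fotakis}
D.~Fotakis, S.~Kanellopoulos, G.~Mitropoulos, A.~Pagourtzis, C.~Papadimitriou, C.~Pergaminelis, and T.~Tolias.
Pinwheel Scheduling is PSPACE-complete.
arXiv:2611.34869, 2026.

\bibitem{gopalan}
P.~Gopalan, P.~G. Kolaitis, E.~Maneva, and C.~H. Papadimitriou.
The connectivity of Boolean satisfiability: computational and structural dichotomies.
\emph{SIAM Journal on Computing}, 38(6):2330--2355, 2009. Also arXiv:cs/0609072.

\bibitem{hearn}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
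\emph{Theoretical Computer Science}, 343(1--2):72--96, 2005.

\bibitem{holte}
R.~Holte, A.~Mok, L.~Rosier, I.~Tulchinsky, and D.~Varvel.
The pinwheel: a real-time scheduling problem.
In \emph{Proceedings of the 22nd Hawaii International Conference on System Sciences}, volume~2, pages 693--702, 1989.

\bibitem{ito}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno.
On the complexity of reconfiguration problems.
\emph{Theoretical Computer Science}, 412(12--14):1054--1065, 2011.

\bibitem{jacobs}
T.~Jacobs and S.~Longo.
A new perspective on the windows scheduling problem.
arXiv:1410.7237, 2014.

\bibitem{karp}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{kawamura}
A.~Kawamura.
Proof of the density threshold conjecture for pinwheel scheduling.
In \emph{Proceedings of the 56th ACM Symposium on Theory of Computing}, 2024. Also arXiv:2606.27104.

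\bibitem{km}
R.~Kleinberg and A.~Mishra.
NP-hardness and a PTAS for the pinwheel problem.
arXiv:2604.13974, 2026.

\bibitem{kl}
Y.~Kobayashi and B.~Lin.
Hardness and fixed parameter tractability for pinwheel scheduling problems.
In \emph{Proceedings of ISAAC 2025}, LIPIcs 359, pages 47:1--47:15, 2025.

\bibitem{kls}
Y.~Kobayashi, B.~Lin, and J.~Swernofsky.
Dense pinwheel packing is strongly NP-complete.
arXiv:2609.20075, 2026.

\bibitem{orlin}
J.~B. Orlin.
The complexity of dynamic languages and dynamic optimization problems.
In \emph{Proceedings of the 13th ACM Symposium on Theory of Computing}, pages 218--227, 1981.

\end{thebibliography}

\end{document}
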